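\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wI}{\widetilde{I}}
\newcommand{\wJ}{\widetilde{J}}

\begin{document}

\title{\bf Hyperplane sections and the \\ Hilbert scheme of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cartwright and Sturmfels proved that an ideal is radical if it has the
multigraded Hilbert function of the diagonal in a product of projective
spaces. We derive this by one induction, from a hyperplane section and
Pascal's rule. No degeneration is needed. The Cohen-Macaulay property and
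the uniqueness of the Borel-fixed ideal are corollaries. For projective
lines we also give a short proof that the Hilbert scheme of these ideals is
irreducible, and that it is singular when there are at least four factors.
\end{abstract}

\section{Introduction}

Let $K$ be a field and $S=K[X]$ the polynomial ring in the entries of a
$d{\times}n$-matrix $X=(x_{ij})$. We give $x_{ij}$ the degree
$e_j\in\Z^n$, and all our ideals are homogeneous for this grading. The
Hilbert function of an ideal $I$ is $h_I(u)=\dim_K (S/I)_u$, for
$u\in\N^n$. Consider the polynomials
\[
p_r(u)\,=\,\binom{u_1+\cdots+u_n+r}{r}\quad\hbox{for } r\geq 0,
\qquad\hbox{and}\qquad p_{-1}\,=\,0 .
\]
For $r\geq 0$ and each index $j$ they satisfy
\begin{equation}\label{eqn:pascal}
p_r(0)\,=\,1 \qquad\hbox{and}\qquad p_r(u)-p_r(u-e_j)\,=\,p_{r-1}(u).
\end{equation}
The ideals with Hilbert function $p_{d-1}$ are the points of a multigraded
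Hilbert scheme $H_{d,n}$ in the sense of \cite{HS}. One of them is the
ideal $I_2(X)$ of $2{\times}2$-minors, whose zero set is the diagonal in
$(\PP^{d-1})^n$. Cartwright and Sturmfels \cite[Theorem~2.1]{CS}
discovered that $H_{d,n}$ contains only radical ideals. Their result led to
the theory of Cartwright-Sturmfels ideals surveyed in \cite{CDG2}.

The proofs known to us follow an idea of Brion \cite{Brion}. One
degenerates to a Borel-fixed ideal, identifies that ideal by its
multidegree, and carries reducedness back along the degeneration. This is
the method of \cite{CS}, of the generalization by Conca, De Negri and Gorla
\cite{CDG}, and of the short argument for products of lines by Eur, Fink
and Larson \cite{EFL}.

In Section 2 we give a direct proof, for all $d$, $n$ and $K$. It uses only
(\ref{eqn:pascal}) and the basic properties of associated primes. It also
gives more than the original statement, because the induction needs only the
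Hilbert polynomial. We deduce that the ideals in $H_{d,n}$ are
Cohen-Macaulay, and we answer the surjectivity question in
\cite[Remark~3.2]{CS}.

The other two sections are applications. In Section 3 we recover the
Borel-fixed ideal, and we note that the same induction proves the
radicality theorem of \cite{CDG}. Section 4 treats the case $d=2$, which
the authors of \cite{CS} single out as their main contribution. We reprove
their theorem that $H_{2,n}$ is irreducible, and singular for $n\geq4$,
without classifying its points or determining its tangent spaces. We do not
revisit their results on the graph of monomial ideals, on complete
collineations, or on $H_{3,3}$.

\section{On a theorem of Cartwright and Sturmfels}

Our first aim is to prove the following result.

\begin{thm}\label{thm:radical}
Every ideal of $S$ with Hilbert function $p_{d-1}$ is radical.
\end{thm}

Extending the field preserves $h_I$ and embeds $S/I$ in a larger ring. So
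we assume from now on that $K$ is algebraically closed.

We recall some standard notions. Let $\mm_j$ be the ideal generated by the
$j$-th column of $X$. A prime ideal is {\em relevant} if it contains none of
$\mm_1,\ldots,\mm_n$. We write $\wI$ for the intersection of the relevant
primes that contain $I$, with $\wI=S$ if there are none. This is the radical
ideal of the set $V(I)\subseteq(\PP^{d-1})^n$. It is enough to intersect the
relevant minimal primes of $I$. The notation $u\gg0$ means that all
coordinates of $u$ are large. A finitely generated graded module with no
relevant associated prime is killed by a power of $\mm_1\cdots\mm_n$, so it
vanishes in degrees $u\gg0$.

\begin{prop}\label{prop:main}
If $h_I(u)=p_r(u)$ for $u\gg0$, then $h_{\wI}(u)=p_r(u)$ for all
$u\in\N^n$.
\end{prop}

\begin{proof}
We use induction on $r$. If $r=-1$ then $I$ contains a power of
$\mm_1\cdots\mm_n$, so $\wI=S$. Let $r\geq0$ and put
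$\delta=h_{\wI}-p_r$. Since $S/I$ does not vanish in large degrees, it has a
relevant associated prime. Hence $\wI\neq S$ and $\delta(0)=0$. Since
$I\subseteq\wI$, we have $\delta(u)\leq0$ for $u\gg0$. To conclude that
$\delta=0$, it suffices to show that $\delta$ is weakly increasing in each
coordinate.

Fix $j$. Each relevant associated prime of $S/I$ meets $S_{e_j}$ in a proper
subspace, so some linear form $\ell\in S_{e_j}$ lies in none of them. Put
$J=I+\langle\ell\rangle$. The associated primes of the kernel of $\ell$ on
$S/I$ are associated to $S/I$ and contain $\ell$. None of them is relevant,
so this kernel vanishes in large degrees. Therefore
\[
h_J(u)\,=\,p_r(u)-p_r(u-e_j)\,=\,p_{r-1}(u)\qquad\hbox{for } u\gg0 .
\]
By induction, $\wJ$ has Hilbert function $p_{r-1}$. Now $\ell$ is a
non-zerodivisor on $S/\wI$, and $\wI+\langle\ell\rangle\subseteq\wJ$. For
every $u\in\N^n$ with $u_j\geq1$ we thus have
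\begin{equation}\label{eqn:key}
h_{\wI}(u)-h_{\wI}(u-e_j)\,=\,h_{\wI+\langle\ell\rangle}(u)
\,\geq\,h_{\wJ}(u)\,=\,p_r(u)-p_r(u-e_j).
\end{equation}
This says that $\delta(u)\geq\delta(u-e_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
If $h_I=p_r$, then the ideals $I\subseteq\wI$ have the same Hilbert function
by Proposition \ref{prop:main}. Hence $I$ equals the radical ideal $\wI$.
\end{proof}

\begin{remark}
The inequality in (\ref{eqn:key}) is the multigraded form of the classical
first step in Castelnuovo's method \cite[Chapter~3]{Harris}. Our observation
is that, for the polynomials $p_r$, it alone forces reducedness. Generic
hyperplane sections of irreducible multiplicity-free varieties are studied
in \cite[Proposition~6.12]{CCMM}; see also the proof of Brion's theorem for
such varieties in \cite[\S6]{CCC}.

The last step, comparing two nested ideals with equal Hilbert functions,
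also ends the proofs in \cite{CS} and \cite{CDG}. To reach it, those proofs
need the existence and Borel-fixedness of multigraded generic initial
ideals, the description of Borel-fixed primes, and the additivity of
multidegrees. They also need a radical Borel-fixed ideal with the right
Hilbert function, which \cite{CS} takes from \cite{Conca}. In
\cite[\S2]{EFL} the generic initial ideal is replaced by Borel's fixed point
theorem on the Grothendieck Hilbert scheme. None of these ingredients was
used above. \qed
\end{remark}

\begin{example}\label{ex:minors}
Let $d,n\geq2$, and take $I=I_2(X)$ and $\ell=x_{1n}$. Then
$\wJ=I+\langle x_{11},\ldots,x_{1n}\rangle$ defines the diagonal in
$(\PP^{d-2})^n$. The ideal $J$ has one more component, $I+\mm_n$, which is
not relevant. This is why the induction works with $\wJ$ and not with
$\sqrt{J}$. \qed
\end{example}

The decomposition in this example holds at every point of $H_{d,n}$. We can
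therefore obtain \cite[Corollary~2.6]{CS} by an induction in the manner of
Hochster and Eagon \cite{HE}, in place of a shelling.

\begin{cor}\label{cor:CM}
If $h_I=p_r$ with $r\geq0$, then $S/I$ is Cohen-Macaulay of dimension $r+n$.
In particular, this holds with $r=d-1$ for all $I\in H_{d,n}$.
\end{cor}

\begin{proof}
We use induction on $r+n$. If $r=0$ or $n=1$, then $S/I$ is generated by
$r+n$ linear forms and has the Hilbert function of the polynomial ring on
these forms, so it is that polynomial ring. Otherwise take $\ell$ and $J$ as
in the proof of Proposition \ref{prop:main}, with $j=n$. Since $I=\wI$, the
form $\ell$ is a non-zerodivisor on $S/I$. We have
$J=\wJ\cap(I+\mm_n)$. Indeed, in a degree $u$ with $u_n=0$ both sides equal
$I_u$, and if $u_n\geq1$ then $J_u\subseteq\wJ_u$ both have codimension
$p_{r-1}(u)$. This gives an exact sequence
\[
0\,\rightarrow\, S/J\,\rightarrow\, S/\wJ\,\oplus\, S/(I+\mm_n)
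\,\rightarrow\, S/(\wJ+\mm_n)\,\rightarrow\,0 .
\]
The rings $S/(I+\mm_n)$ and $S/(\wJ+\mm_n)$ are quotients of the polynomial
ring on $n-1$ columns, with Hilbert functions $p_r$ and $p_{r-1}$. By
induction, the middle term is Cohen-Macaulay of dimension $r+n-1$, and the
right term is Cohen-Macaulay of dimension $r+n-2$. By the depth lemma, $S/J$
is Cohen-Macaulay of dimension $r+n-1$. The claim for $S/I$ follows.
\end{proof}

Cartwright and Sturmfels map $H_{d,n}$ injectively to a connected component
of the Grothendieck Hilbert scheme, and they ask whether this map is
surjective \cite[Remark~3.2]{CS}. The multigraded Hilbert polynomial is
constant on that component, so the next corollary shows that it is. For
$d=2$ this also follows from \cite[\S2]{EFL}.

\begin{cor}
Every closed subscheme of $(\PP^{d-1})^n$ with multigraded Hilbert
polynomial $p_{d-1}$ is defined by an ideal in $H_{d,n}$.
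\end{cor}

\begin{proof}
Let $I$ define the subscheme. Then $\wI\in H_{d,n}$ by Proposition
\ref{prop:main}. The ideals $I\subseteq\wI$ agree in all degrees $u\gg0$, so
they define the same subscheme.
\end{proof}

\section{Borel-fixed ideals}

The uniqueness of the Borel-fixed ideal is the central step of the earlier
proofs. In this section we obtain it as a consequence. The Borel group is the
product of $n$ groups of triangular matrices, one for each column. The
relevant primes that it fixes are
\[
P_a\,=\,\langle\, x_{ij} : i<d-a_j\,\rangle
\qquad\hbox{for } a\in\{0,\ldots,d-1\}^n .
\]

\begin{cor}[\cite{CS}]\label{cor:borel}
The only Borel-fixed ideal in $H_{d,n}$ is the intersection $Z$ of the
primes $P_a$ with $a_1+\cdots+a_n\leq d-1$. Hence $H_{d,n}$ is connected.
\end{cor}

\begin{proof}
For a downward closed set $D\subseteq\{0,\ldots,d-1\}^n$ put
$Z_D=\bigcap_{a\in D}P_a$. For each monomial there is a smallest $a$ such
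that the monomial is not in $P_a$, and it lies outside $Z_D$ exactly when
this $a$ is in $D$. Counting monomials according to $a$, we find that $Z_D$
has the Hilbert function
\begin{equation}\label{eqn:pD}
p_D(u)\,=\,\sum_{a\in D}\,\prod_{j=1}^n\binom{u_j+a_j-1}{a_j}.
\end{equation}
For the ideal $Z$, this sum is the coefficient of $t^{d-1}$ in
$(1-t)^{-1}\prod_j(1-t)^{-u_j}$, which is $p_{d-1}(u)$. So $Z\in H_{d,n}$.

Let $I\in H_{d,n}$ be Borel-fixed. Its minimal primes are Borel-fixed because
the group is connected. Since $I=\wI$, we get $I=Z_D$ for some $D$. The
products in (\ref{eqn:pD}) are linearly independent polynomials, so $h_I$
determines $D$, and $I=Z$. Finally, $H_{d,n}$ is projective
\cite[Corollary~1.2]{HS}, so each of its connected components contains a
Borel-fixed point.
\end{proof}

\begin{remark}
Formula (\ref{eqn:pD}) defines a polynomial for every finite downward closed
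set $D\subset\N^n$. Such polynomials occur as Hilbert polynomials of
multiplicity-free varieties; see \cite[\S2]{DEV} and the references there.
If $D$ is nonempty then $p_D(0)=1$ and $p_D(u)-p_D(u-e_j)=p_{D'}(u)$, where
$D'=\{a\in\N^n: a+e_j\in D\}$ is smaller than $D$. These are the only
properties of $p_r$ that we used. So Proposition \ref{prop:main} and Theorem
\ref{thm:radical} hold for $p_D$, by the same induction on $\#D$, and the
columns of $X$ may have different lengths.

This reproves \cite[Corollary~2.6(b)]{CDG}: an ideal $I$ is radical if it has
the Hilbert function of a radical Borel-fixed ideal $B$. Indeed, append a new
last variable to each column. The minimal primes of $B$ become relevant, so
the extensions of $B$ and of $I$ have a Hilbert function of the form $p_D$.
\qed
\end{remark}

\section{Projective lines}

We now take $d=2$ and write $x_i,y_i$ for the variables in the $i$-th column.
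Our goal is the following result, which is \cite[Theorem~4.1]{CS}.

\begin{thm}\label{thm:lines}
The ${\rm PGL}(2)^n$-orbit of $I_2(X)$ is dense in $H_{2,n}$, so $H_{2,n}$ is
irreducible. For $n\geq4$ it is singular at
$Z=\langle x_ix_j : i<j\rangle$.
\end{thm}

Since $I=\wI$, we can identify $I\in H_{2,n}$ with its zero set
$Y\subseteq(\PP^1)^n$. Eliminating columns from $I$ gives the ideal of a
projection of $Y$, and that ideal again has Hilbert function $p_1$. Thus $Y$
maps onto each factor, and its image $Y'$ in the first $n-1$ factors is a
point of $H_{2,n-1}$. For $i\neq j$ we have $h_I(e_i+e_j)=3$, so $I$ contains
a nonzero form $f_{ij}$ of degree $e_i+e_j$, unique up to scaling.

In the other direction, we can attach a line, as in
\cite[Proposition~4.4]{CS}. Let $Y'\in H_{2,n-1}$ have ideal $I'$, let
$p\in Y'$ be a point with ideal $P$, and put $q=(0:1)$. Then the ideal
$I'S+x_nPS$ has the zero set
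\[
\psi(Y',p)\,=\,\bigl(Y'\times\{q\}\bigr)\,\cup\,\bigl(\{p\}\times\PP^1\bigr).
\]
Modulo this ideal, the coefficient of $y_n^{u_n}$ in a form of degree $u$ is
taken modulo $I'$, and the coefficients of the other $u_n$ monomials in
$x_n,y_n$ are taken modulo $P$. The Hilbert function is therefore
$(u_1+\cdots+u_{n-1}+1)+u_n$, and $\psi(Y',p)\in H_{2,n}$. A family of ideals
with constant Hilbert function over a reduced base is flat. Hence $\psi$ is a
morphism $\mathcal{C}_{\rm red}\rightarrow H_{2,n}$, where
$\mathcal{C}\subseteq H_{2,n-1}\times(\PP^1)^{n-1}$ is the universal curve.

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Let $M_n$ be the closure of the orbit of $I_2(X)$. It is stable under
${\rm PGL}(2)^n$ and under permutations of the factors. We show by induction
on $n$ that it contains every $Y\in H_{2,n}$. This is trivial for $n=1$. For
$n=2$, any nonzero bilinear form generates an ideal with Hilbert function
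$(u_1+1)(u_2+1)-u_1u_2=p_1(u)$. So the $\PP^3$ of bilinear forms maps onto
$H_{2,2}$. The irreducible forms are dense, and they make up the orbit. Now
let $n\geq3$.

\smallskip

\noindent Case 1: {\em Some $f_{ij}$ is irreducible.}
By symmetry we may assume that $f_{1n}=x_1y_n-y_1x_n$. Then $Y$ is the image
of $Y'$ under the embedding $z\mapsto(z,z_1)$. This embedding induces a
morphism $H_{2,n-1}\rightarrow H_{2,n}$, since the new coordinate ring in
degree $u$ is the old one in degree $(u_1+u_n,u_2,\ldots,u_{n-1})$. The
morphism sends the orbit into the orbit. By induction, its image lies in
$M_n$.

\smallskip

\noindent Case 2: {\em Every $f_{ij}$ is a product of two linear forms.}
Then there are points $a_{ij}\in\PP^1$, for $i\neq j$, such that
\begin{equation}\label{eqn:either}
z_i=a_{ij}\quad\hbox{or}\quad z_j=a_{ji}\qquad\hbox{for all } z\in Y .
\end{equation}
Given distinct $i,j,k$, pick $z\in Y$ with $z_j\notin\{a_{ji},a_{jk}\}$. Then
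$z_i=a_{ij}$ and $z_k=a_{kj}$. Applying (\ref{eqn:either}) to the pair $i,k$
gives
\begin{equation}\label{eqn:triple}
a_{ij}=a_{ik}\quad\hbox{or}\quad a_{kj}=a_{ki}.
\end{equation}
Choose an index $i$ and a point $q\in\PP^1$ for which
$F=\{j\neq i : a_{ij}=q\}$ is as large as possible. Suppose that some $k$
lies outside $F\cup\{i\}$. By (\ref{eqn:triple}), the set
$\{j\neq k : a_{kj}=a_{ki}\}$ then contains $F\cup\{i\}$, contrary to our
choice. So $F$ contains all indices other than $i$.

By symmetry we may assume that $i=n$ and $q=(0:1)$. By (\ref{eqn:either}),
every $z\in Y$ with $z_n\neq q$ lies over the point
$p=(a_{1n},\ldots,a_{n-1,n})$. Since $Y$ is closed and maps onto the last
factor, it follows that $p\in Y'$ and $Y=\psi(Y',p)$.

The projection $\mathcal{C}\rightarrow H_{2,n-1}$ is flat, hence open. By
induction the orbit is dense in $H_{2,n-1}$, so its preimage is dense in
$\mathcal{C}$. On that preimage, $\psi$ produces curves whose form $f_{12}$
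is irreducible, and these lie in $M_n$ by Case~1. Hence the entire image of
$\psi$ lies in $M_n$. This proves the first assertion.

\smallskip

The diagonal copy of ${\rm PGL}(2)$ fixes $I_2(X)$, so we now know that
$\dim H_{2,n}\leq3(n-1)$. For an ordered pair $i\neq j$ and $t\in K$, replace
the generator $x_ix_j$ of $Z$ by $(x_i-ty_i)x_j$. The resulting ideal lies in
$H_{2,n}$: it is obtained from $\langle(x_i-ty_i)x_j\rangle\in H_{2,2}$ by
attaching $n-2$ lines in turn, each at the point where all previous
$x$-coordinates vanish. As $t$ varies, we get $n(n-1)$ curves through $Z$.
The morphism $H_{2,n}\rightarrow(\PP^3)^{\binom n2}$ given by the forms
$f_{ij}$ sends their velocity vectors at $t=0$ to distinct coordinate
directions. So the tangent space at $Z$ has dimension at least $n(n-1)$, and
this exceeds $3(n-1)$ when $n\geq4$.
\end{proof}

\begin{remark}
The idea of removing a leaf from $Y$ is taken from \cite[\S4]{CS}, and our
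curves through $Z$ are among the deformations in
\cite[Proposition~4.7]{CS}. In that paper the leaf comes from a description
of $Y$ as a tree of lines, which uses the Cohen-Macaulay property, and it is
merged with a neighbor by computing a flat limit. Here the leaf comes from
(\ref{eqn:triple}), and the openness of the universal curve makes the limit
computation unnecessary. \qed
\end{remark}

\end{document}
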